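\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ob}{ob}
\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\dv}{\dashv}
\renewcommand{\phi}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
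\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CPd}{\CP^{\dag}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\PA}{\CP\bbA}
\newcommand{\PB}{\CP\bbB}
\newcommand{\PdA}{\CPd\bbA}
\newcommand{\PdB}{\CPd\bbB}
\newcommand{\Kphi}{\CK\phi}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opccd}{\textsuperscript{op}(ccd)}

\title{Regularity and constructive complete (co)distributivity\\ by residuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\CQ$ be a small quantaloid, $\phi$ a $\CQ$-distributor, and $\Kphi$ the $\CQ$-category of fixed points of its Kan adjunction. Lai and Shen proved that $\phi$ is regular if the dual of $\Kphi$ is constructively completely distributive (ccd), and that $\Kphi$ is (ccd) if $\phi$ is regular. We give a short proof from the definitions. The first implication, which is the difficult one, becomes a single chain of residuation identities, and the second comes from an explicit left adjoint. We also recover the equivalence of the three conditions over Girard quantaloids, and the fact that this equivalence characterizes Girard quantales among commutative integral quantales.
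\end{abstract}

\section{Introduction}

An arrow $f$ of a category is \emph{regular} if $f\circ g\circ f=f$ for some arrow $g$, a condition that goes back to von Neumann's work on rings \cite{Neumann1936}. A complete lattice is \emph{constructively completely distributive}, or \emph{(ccd)}, in the sense of Fawcett and Wood \cite{Fawcett1990} if the map taking down sets to their suprema has a left adjoint. The two notions meet in a theorem of Zarecki{\u\i} \cite{Zareckii1963} (see also \cite{Schein1976,Xu2004,Hoehle2011}): a relation between sets is regular exactly when the images of subsets under it form a completely distributive lattice.

Lai and Shen \cite{Lai2018} determined what survives of this theorem for categories enriched in a small quantaloid $\CQ$. There a relation becomes a $\CQ$-distributor $\phi:\bbA\oto\bbB$, and the lattice of images becomes the $\CQ$-category $\Kphi$ of fixed points of the Kan adjunction of $\phi$ \cite{Shen2013}. The condition (ccd) must then be distinguished from its dual, {\opccd}. Their result reads as follows.

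\begin{thm}[{\cite[Theorems 4.5, 6.3, 7.5 and 8.2]{Lai2018}}] \label{main}
For every small quantaloid $\CQ$ and every $\CQ$-distributor $\phi$,
\begin{equation} \label{chain}
\Kphi\ \text{is {\opccd}}\ \Lra\ \phi\ \text{is regular}\ \Lra\ \Kphi\ \text{is (ccd)}.
\end{equation}
If $\CQ$ is a Girard quantaloid, the three conditions are equivalent. Conversely, if $\CQ$ is a commutative integral quantale and they are equivalent for all $\phi$, then $\CQ$ is Girard.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The difficulty lies in the first implication of \eqref{chain}, for which the argument in \cite[Section 6]{Lai2018} is, to our knowledge, the only one in the literature. That argument replaces the $\CQ$-category structures of $\bbA$ and $\bbB$, after showing that $\Kphi$ is not affected. It then passes to an isomorphic copy of $\Kphi$, constructs a presheaf on the $\CQ$-category of copresheaves on this copy, and works out in five steps what it means for $\inf$ to preserve the supremum of that presheaf.

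None of these constructions is needed if the right adjoint $S$ of $\inf$ is used through the equality of hom-arrows that defines it. Let $\de:\bbB\oto\Kphi$ be the evaluation distributor. The definition of $\Kphi$ and the adjunction $\inf\dv S$ say, respectively, that
$$(\de\circ\phi)\lda\phi=\de\qquad\text{and}\qquad\ka\lda(\Lam\rda\de)=S\ka\rda\Lam.$$
The operation $S\ka\rda-$ commutes with $-\lda\phi$, because composition is associative. So $-\lda\phi$ carries the instance $\Lam=\de\circ\phi$ of the second equation to the instance $\Lam=\de$, and this already gives $\phi\circ\psi\circ\phi=\phi$ for $\psi=(\de\circ\phi)\rda\de$.

After fixing notation in Section \ref{Prelim}, we prove the second implication of \eqref{chain} in Section \ref{Reg_ccd} by writing down the left adjoint of $\sup$ (Theorem \ref{reg_ccd}). This replaces the passage through idempotents and retracts in \cite{Lai2018}. The calculation just described is carried out in Section \ref{Opccd_reg} (Theorem \ref{opccd_reg}). The two remaining assertions of Theorem \ref{main} are proved in Sections \ref{Girard} and \ref{Quantale} (Theorems \ref{Girard_equiv} and \ref{Girard_necessary}). No result of \cite{Lai2018} is assumed, and we use no adjoint functor theorem, no theory of tensors and cotensors, and no description of projective or injective objects.

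Several ingredients are not new. An evaluation distributor, with formulas for suprema and infima like those of Lemma \ref{sup_inf}, already appears in \cite[Section 6]{Lai2018}. The converse half of Theorem \ref{reg_ccd} uses the totally-below distributor of Rosebrugh and Wood \cite{Rosebrugh1994} and Stubbe \cite{Stubbe2007}, as does \cite{Lai2018}. Lemma \ref{row_column} is the enriched form of the classical duality between the row space and the column space of a matrix (cf.\ \cite{Zareckii1963,Cohen2004}). Finally, the copresheaf tested in Theorem \ref{Girard_necessary} is the one chosen in \cite[Theorem 8.2]{Lai2018}.

\section{\texorpdfstring{$\CQ$}{Q}-distributors and fixed points of Kan adjunctions} \label{Prelim}

Our notation agrees with \cite{Lai2018}; the basic notions may be found in \cite{Stubbe2005,Shen2013}. A \emph{quantaloid} is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. Its \emph{residuals} are defined by
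$$g\circ f\leq h\iff g\leq h\lda f\iff f\leq g\rda h.$$
Whenever the types match,
\begin{gather}
h\lda(g\circ f)=(h\lda f)\lda g,\qquad(g\circ f)\rda h=f\rda(g\rda h), \label{curry}\\
(g\rda h)\lda f=g\rda(h\lda f), \label{swap}\\
h\lda(h\rda h)=h. \label{absorb}
\end{gather}
The first two lines restate associativity, and the third follows from $1\leq h\rda h$ and $h\circ(h\rda h)\leq h$.

Let $\CQ$ be a small quantaloid. A \emph{$\CQ$-category} $\bbA$ has a set of objects $x$, each with a type $tx\in\ob\CQ$, and arrows $\bbA(x,y):tx\lra ty$ such that $1_{tx}\leq\bbA(x,x)$ and $\bbA(y,z)\circ\bbA(x,y)\leq\bbA(x,z)$. For objects of the same type, $x\leq y$ means $1_{tx}\leq\bbA(x,y)$, and $\bbA$ is \emph{skeletal} if this preorder is antisymmetric. A \emph{$\CQ$-functor} $F:\bbA\lra\bbB$ is a type-preserving map with $\bbA(x,y)\leq\bbB(Fx,Fy)$, and it is \emph{fully faithful} if equality always holds. An adjunction $F\dv G$ means that $\bbB(Fx,y)=\bbA(x,Gy)$ for all $x,y$, or equivalently, that $x\leq GFx$ and $FGy\leq y$ for all $x,y$.

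A \emph{$\CQ$-distributor} $\phi:\bbA\oto\bbB$ is a family of arrows $\phi(x,y):tx\lra ty$ with $\bbB(y,y')\circ\phi(x,y)\circ\bbA(x',x)\leq\phi(x',y')$. Ordered entrywise, $\CQ$-distributors form a quantaloid $\QDist$, with identities $\bbA:\bbA\oto\bbA$ and
\begin{equation} \label{entrywise}
\begin{aligned}
(\psi\circ\phi)(x,z)&=\textstyle\bv_y\psi(y,z)\circ\phi(x,y),\\
(\xi\lda\phi)(y,z)&=\textstyle\bw_x\xi(x,z)\lda\phi(x,y),\\
(\psi\rda\xi)(x,y)&=\textstyle\bw_z\psi(y,z)\rda\xi(x,z).
\end{aligned}
\end{equation}
We call $\phi$ \emph{regular} if $\phi\circ\psi\circ\phi=\phi$ for some $\psi:\bbB\oto\bbA$.

Write $\star_X$ for the $\CQ$-category with a single object, of type $X$, and hom-arrow $1_X$. The \emph{presheaves} $\mu:\bbA\oto\star_X$ and the \emph{copresheaves} $\lam:\star_X\oto\bbA$ are the objects of type $X$ of skeletal $\CQ$-categories $\PA$ and $\PdA$, where
$$\PA(\mu,\mu')=\mu'\lda\mu\qquad\text{and}\qquad\PdA(\lam,\lam')=\lam'\rda\lam.$$
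The order of $\PA$ is that of $\QDist$, and the Yoneda embedding $\sY:\bbA\lra\PA$, $x\mapsto\bbA(-,x)$, is fully faithful. Suprema of presheaves and infima of copresheaves are defined by
$$\bbA(\sup\mu,-)=\bbA\lda\mu\qquad\text{and}\qquad\bbA(-,\inf\lam)=\lam\rda\bbA.$$
All suprema exist if and only if all infima do \cite{Stubbe2005}, and then $\bbA$ is \emph{complete}. A complete $\CQ$-category $\bbA$ is \emph{(ccd)} if the $\CQ$-functor $\sup:\PA\lra\bbA$ has a left adjoint, and \emph{\opccd} if the $\CQ$-functor $\inf:\PdA\lra\bbA$ has a right adjoint. Both properties are invariant under equivalence.

Setting $\bbA^{\op}(x,y)=\bbA(y,x)$ and $\phi^{\op}(y,x)=\phi(x,y)$ gives a $\CQ^{\op}$-distributor $\phi^{\op}:\bbB^{\op}\oto\bbA^{\op}$. This transposition reverses composition, exchanges the two residuals, and identifies $\CP(\bbA^{\op})$ with $(\PdA)^{\op}$. In particular, $\bbA$ is {\opccd} if and only if $\bbA^{\op}$ is (ccd).

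The \emph{Kan adjunction} $\phi^*\dv\phi_*$ of $\phi:\bbA\oto\bbB$ consists of the $\CQ$-functors
$$\phi^*:\PB\lra\PA,\quad\lam\mapsto\lam\circ\phi\qquad\text{and}\qquad\phi_*:\PA\lra\PB,\quad\mu\mapsto\mu\lda\phi.$$
Note that for parallel $\CQ$-distributors,
\begin{equation} \label{cancel}
\phi_*=\xi_*\ \Lra\ \phi=\xi,
\end{equation}
since $\phi_*$ determines its left adjoint $\phi^*$, and $\phi(-,y)=\phi^*\sY y$.

The $\CQ$-category $\Kphi$ is the full $\CQ$-subcategory of $\PB$ on the fixed points of $\phi_*\phi^*$, or equivalently on the image of $\phi_*$. We abbreviate it to $\bbK$ in calculations. Since $(\mu\lda\phi)\lda\lam=\mu\lda\phi^*\lam$ and $\phi^*\phi_*\phi^*=\phi^*$, one has
\begin{equation} \label{reflect}
\ka\lda\phi_*\phi^*\lam=\ka\lda\lam\qquad(\ka\in\bbK,\ \lam\in\PB).
\end{equation}
Define the \emph{evaluation distributor}
$$\de:\bbB\oto\bbK,\qquad\de(-,\ka)=\ka.$$
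By \eqref{entrywise}, the definitions of the hom-arrows and of the objects of $\bbK$ give
\begin{equation} \label{delta}
\de\lda\de=\bbK\qquad\text{and}\qquad(\de\circ\phi)\lda\phi=\de.
\end{equation}

\begin{lem} \label{sup_inf}
$\bbK$ is complete. For $\Lam\in\CPd\bbK$ and $\Theta\in\CP\bbK$,
$$\inf\Lam=\Lam\rda\de\qquad\text{and}\qquad\sup\Theta=\phi_*\phi^*(\Theta\circ\de).$$
\end{lem}

\begin{proof}
By \eqref{swap} and \eqref{delta}, $\Lam\rda\de=(\Lam\rda(\de\circ\phi))\lda\phi$ lies in $\bbK$, and
$$\bbK(-,\Lam\rda\de)=(\Lam\rda\de)\lda\de=\Lam\rda\bbK.$$
By \eqref{reflect}, \eqref{curry} and \eqref{delta}, $\bbK(\phi_*\phi^*(\Theta\circ\de),-)=\de\lda(\Theta\circ\de)=\bbK\lda\Theta$.
\end{proof}

\section{Regularity yields (ccd)} \label{Reg_ccd}

\begin{thm} \label{reg_ccd}
$\Kphi$ is (ccd) for every regular $\CQ$-distributor $\phi$. Every (ccd) $\CQ$-category arises in this way up to equivalence, and up to isomorphism if it is skeletal.
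\end{thm}

\begin{proof}
Let $\phi:\bbA\oto\bbB$ satisfy $\phi\circ\psi\circ\phi=\phi$, so that $\de\circ\phi\circ\psi\leq(\de\circ\phi)\lda\phi=\de$. For the $\CQ$-functor $F=\phi_*\phi^*\sY:\bbB\lra\bbK$, Equation \eqref{reflect} gives $\bbK(Fy,\ka)=\ka\lda\sY y=\ka(y)$; that is, $\de=\bbK(F-,-)$. Hence $\ep:=\bbK(-,F-):\bbK\oto\bbB$ satisfies $\bbB\leq\ep\circ\de$ and $\de\circ\ep\leq\bbK$. Define
$$T:\bbK\lra\CP\bbK,\qquad T\ka=\ka\circ\phi\circ\psi\circ\ep,$$
which is a $\CQ$-functor, being a restriction of $(\phi\circ\psi\circ\ep)^*$. By Lemma \ref{sup_inf} and $\phi^*\phi_*\phi^*=\phi^*$,
\begin{align*}
\sup T\ka&=\phi_*(\ka\circ\phi\circ\psi\circ\ep\circ\de\circ\phi)\geq\phi_*(\ka\circ\phi\circ\psi\circ\phi)=\phi_*\phi^*\ka=\ka,\\
T\sup\Theta&=\Theta\circ\de\circ\phi\circ\psi\circ\ep\leq\Theta\circ\de\circ\ep\leq\Theta
\end{align*}
for all $\ka\in\bbK$ and $\Theta\in\CP\bbK$. Thus $T\dv\sup$.

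For the second assertion, let $\bbA$ be (ccd) with $T\dv\sup$, and define $\theta:\bbA\oto\bbA$ by $\theta(-,x)=Tx$. Then
$$\theta_*\mu=\PA(T-,\mu)=\bbA(-,\sup\mu)$$
for all $\mu\in\PA$. Since $\sup\sY x\cong x$, it follows that $\theta_*$ is idempotent and has the same image as $\sY$. So $\theta\circ\theta=\theta$ by \eqref{curry} and \eqref{cancel}, whence $\theta$ is regular; and $\sY:\bbA\lra\CK\theta$ is an equivalence, bijective if $\bbA$ is skeletal.
\end{proof}

\section{\texorpdfstring{{\opccd}}{op(ccd)} forces regularity} \label{Opccd_reg}

\begin{thm} \label{opccd_reg}
Let $\phi:\bbA\oto\bbB$ be a $\CQ$-distributor such that $\Kphi$ is {\opccd}. Then $\phi$ is regular; indeed, $\phi\circ\psi\circ\phi=\phi$ for $\psi:=(\de\circ\phi)\rda\de:\bbB\oto\bbA$.
\end{thm}

\begin{proof}
Let $S:\bbK\lra\CPd\bbK$ be right adjoint to $\inf$. By Lemma \ref{sup_inf}, the equality $\bbK(\inf\Lam,\ka)=\CPd\bbK(\Lam,S\ka)$ reads
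\begin{equation} \label{key}
\ka\lda(\Lam\rda\de)=S\ka\rda\Lam.
\end{equation}
This equation holds for every $\CQ$-distributor $\Lam:\bbC\oto\bbK$, since by \eqref{entrywise} its component at an object $z$ of $\bbC$ is the same equation for the copresheaf $\Lam(z,-)$. Now let $\mu\in\PA$ and put $\ka=\mu\lda\phi\in\bbK$. Then
\begin{align*}
\mu\lda(\phi\circ\psi\circ\phi)&=(\ka\lda\psi)\lda\phi&&(\text{Equation \eqref{curry}})\\
&=(S\ka\rda(\de\circ\phi))\lda\phi&&(\text{Equation \eqref{key} with}\ \Lam=\de\circ\phi)\\
&=S\ka\rda\de&&(\text{Equations \eqref{swap} and \eqref{delta}})\\
&=\ka\lda(\de\rda\de)&&(\text{Equation \eqref{key} with}\ \Lam=\de)\\
&=\ka.&&(\text{Equation \eqref{absorb} for}\ \de,\ \text{at}\ \ka=\de(-,\ka))
\end{align*}
Thus $(\phi\circ\psi\circ\phi)_*=\phi_*$, and $\phi\circ\psi\circ\phi=\phi$ by \eqref{cancel}.
\end{proof}

This establishes \eqref{chain}. The distributor considered in \cite[Example 6.1]{Lai2018} shows that neither implication can be reversed in general.

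\begin{exmp}
Let $\CQ$ be Lawvere's quantale $([0,\infty]^{\op},+)$, and let $\phi:\star\oto\star$ be the real number $1$. It is not regular, as $1+\psi+1\neq 1$ for every $\psi$. The map $\phi_*\mu=\max\{0,\mu-1\}$ is surjective, so $\Kphi=\CP\star=\CK\star$, where the last $\star$ denotes the identity distributor, which is regular. This $\CQ$-category is (ccd) by Theorem \ref{reg_ccd} applied to $\star$, and it is not {\opccd} by Theorem \ref{opccd_reg} applied to $\phi$.
\end{exmp}

\section{Girard quantaloids make the three conditions equivalent} \label{Girard}

A quantaloid $\CQ$ is \emph{Girard} \cite{Rosenthal1992} if there are arrows $d_X:X\lra X$ $(X\in\ob\CQ)$ such that every $f:X\lra Y$ satisfies
$$\neg f:=d_X\lda f=f\rda d_Y\qquad\text{and}\qquad\neg\neg f=f.$$
The same arrows then make $\CQ^{\op}$ Girard. Equations \eqref{curry} and \eqref{swap} give
\begin{equation} \label{neg}
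\neg(g\circ f)=f\rda\neg g\qquad\text{and}\qquad\neg h\rda\neg f=h\lda f.
\end{equation}
As is well known \cite{Rosenthal1992}, negation extends to $\QDist$ by $(\neg\phi)(y,x)=\neg(\phi(x,y))$. Indeed, by \eqref{neg} an inequality $g\circ f\leq h$ implies $f\circ\neg h\leq\neg g$ and $\neg h\circ g\leq\neg f$, so $\neg\phi$ is a $\CQ$-distributor. Since $\neg$ turns joins into meets, \eqref{entrywise} shows that \eqref{neg} holds for $\CQ$-distributors too.

\begin{lem} \label{row_column}
If $\CQ$ is Girard, then $(\Kphi)^{\op}\cong\CK(\phi^{\op})$ for every $\CQ$-distributor $\phi:\bbA\oto\bbB$.
\end{lem}

\begin{proof}
By transposition, $\CK(\phi^{\op})^{\op}$ is the full $\CQ$-subcategory of $\PdA$ on the copresheaves $\phi\rda\lam$ with $\lam\in\PdB$. The type-preserving map
$$N\ka:=\neg(\ka\circ\phi)=\phi\rda\neg\ka$$
sends $\bbK$ onto this subcategory, because $\phi^*$ has the same image on $\bbK$ as on $\PB$, and $\neg:\PB\lra\PdB$ is bijective. By \eqref{neg} and \eqref{curry},
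$$\PdA(N\ka,N\ka')=(\ka'\circ\phi)\lda(\ka\circ\phi)=(\phi_*\phi^*\ka')\lda\ka=\bbK(\ka,\ka').$$
So $N$ is also fully faithful, and hence an isomorphism, as $\bbK$ is skeletal.
\end{proof}

\begin{thm} \label{Girard_equiv}
Over a small Girard quantaloid $\CQ$, the (ccd) $\CQ$-categories are exactly the {\opccd} ones. Consequently, the three conditions in \eqref{chain} are equivalent for every $\CQ$-distributor $\phi$.
\end{thm}

\begin{proof}
If $\bbA$ is (ccd), then $\bbA\simeq\CK\theta$ with $\theta$ regular, by Theorem \ref{reg_ccd}. As $\theta^{\op}$ is regular too, $\bbA^{\op}\simeq\CK(\theta^{\op})$ is (ccd) by Lemma \ref{row_column} and Theorem \ref{reg_ccd}. The converse is the same statement for $\CQ^{\op}$.
\end{proof}

\section{When the Girard condition is necessary} \label{Quantale}

Let $\CQ$ be a \emph{commutative integral quantale}: a one-object quantaloid whose composition is commutative and whose identity $1$ is the top element. Both residuals are then written $p\ra q$. With these as hom-arrows, $\CQ$ is the $\CQ$-category $\CP\star=\CK\star$.

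\begin{thm} \label{Girard_necessary}
For a commutative integral quantale $\CQ$, each of the following conditions implies the others:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\CQ$ is Girard.
\item The (ccd) $\CQ$-categories are exactly the {\opccd} ones.
\item The properties (ccd) and {\opccd} agree on all $\CQ$-categories of the form $\Kphi$.
\item The regular $\CQ$-distributors are exactly those $\phi$ for which $\Kphi$ is {\opccd}.
\item The $\CQ$-category $\CQ$ is {\opccd}.
\item $(q\ra\bot)\ra\bot=q$ for all $q\in\CQ$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)${}\Lra{}$(ii) is Theorem \ref{Girard_equiv}, and (iii) is a special case of (ii). The chain \eqref{chain} gives (iii)${}\Lra{}$(iv). For (iv)${}\Lra{}$(v) take the identity distributor on $\star$, and for (vi)${}\Lra{}$(i) take $d=\bot$.

(v)${}\Lra{}$(vi): Let $\inf\dv S$, and let $\Lam$ be the copresheaf on $\CQ$ with constant value $\bot$. Then $\inf\Lam=\bw_p(\bot\ra p)=1$ by Lemma \ref{sup_inf}, so every $q\in\CQ$ satisfies
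$$q=(\inf\Lam)\ra q=Sq\rda\Lam=\Big(\bv_{p\in\CQ}(Sq)(p)\Big)\ra\bot.$$
Thus $q$ has the form $s\ra\bot$, and (vi) follows from $((s\ra\bot)\ra\bot)\ra\bot=s\ra\bot$.
\end{proof}

If the three conditions in \eqref{chain} are equivalent for all $\phi$, then (iii) holds and $\CQ$ is Girard. The proof of Theorem \ref{main} is now complete.

\section{Concluding remarks}

We close with two comments on Theorem \ref{opccd_reg}, neither of which is needed for its proof.
\begin{itemize}
\item The distributor $\psi$ is a familiar one. A $\CQ$-distributor $\beta:\bbB\oto\bbB$ satisfies $\de\circ\beta\leq\de$ if and only if $(\mu\lda\phi)\circ\beta\circ\phi\leq\mu$ for all $\mu\in\PA$, and this is equivalent to $\beta\circ\phi\leq\phi$ (for necessity, take $\mu=\phi(-,y)$). Hence $\de\rda\de=\phi\lda\phi$, and $\psi=\phi\rda(\phi\lda\phi)$ is the greatest solution of $\phi\circ\psi\circ\phi\leq\phi$. It is the witness of regularity used by Schein \cite{Schein1976} for relations and by Lai and Shen \cite{Lai2018} in general. Expressing it through $\de$ is what lets \eqref{key} apply to it directly.
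\item Stubbe \cite{Stubbe2007} showed that the (ccd) $\CQ$-categories are the projective objects among complete $\CQ$-categories and left adjoint $\CQ$-functors. Dually, the {\opccd} ones are the injective objects. From this point of view, our calculation exhibits a splitting of the embedding $\phi^*:\Kphi\lra\PA$, namely $\phi_*\phi^*\psi^*$. This explains why regularity follows from codistributivity rather than from distributivity. For the related connection between regularity and projectivity in tropical linear algebra, see \cite{Izhakian2016}.
\end{itemize}

\end{document}
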